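\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\V{\mathsf{V}}
\def\S{\mathbf{S}}
\def\Qt{\mathbf{Qt}}
\def\G{\mathcal{G}}
\def\J{\mathcal{J}}
\def\one{\mathbf{1}}
\def\gc{\mathrm{gc}}
\def\eps{\varepsilon}
\def\i{\mathrm{i}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The endpoint bound for the quartile operator]{A short proof of the endpoint bound for the quartile operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demeter and Di Plinio proved that the quartile operator maps $L^{p_1}\times L^{p_2}$ into $L^{2/3,\infty}$ on the line $\frac1{p_1}+\frac1{p_2}=\frac32$, $p_1,p_2>1$, when the second input is a subindicator function. We give a short proof which uses no trees, no sizes and no multi-frequency decomposition. Parseval's identity in dimension four gives an inequality for a single quartile. This inequality telescopes over the scales, and the boundary terms are bounded by the Hausdorff--Young inequality. Our constant is $O(p_1'+p_2')$. It matches the constant $O(p_1')$ originally stated, except in the limit $p_1\to2$, where we show by an example that the stated constant is incorrect.
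\end{abstract}
\maketitle

\section{Walsh coefficients and the quartile operator}

\subsection{Walsh coefficients}
Let $r_j(x)=\operatorname{sign}\sin(2^j\pi x)$, $j\ge1$, be the Rademacher functions. For $n=\sum_{k\ge0}\eps_k2^k$ with $\eps_k\in\{0,1\}$, the $n$-th Walsh function is $W_n=\one_{[0,1)}\prod_k r_{k+1}^{\eps_k}$. Given a dyadic interval $I\subset\R$ with left endpoint $\ell(I)$, put
\[
W_n^I(x)=W_n\Big(\frac{x-\ell(I)}{|I|}\Big),\qquad
\langle f\rangle_I=\frac1{|I|}\int_If,\qquad
\widehat f(I,n)=\langle fW_n^I\rangle_I .
\]
Thus $|I|^{-1/2}W^I_n$ is the wave packet of the tile $I\times|I|^{-1}[n,n+1)$. We need two facts about these coefficients. The first is the Hausdorff--Young inequality
\begin{equation}\label{HY}
\big\|\widehat f(I,\cdot)\big\|_{\ell^{p'}}\le\langle|f|^p\rangle_I^{1/p},\qquad1\le p\le2 .
\end{equation}
It is trivial for $p=1$, it is Bessel's inequality for $p=2$, and the other cases follow from the Riesz--Thorin theorem.

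For the second, let $\gc(I)$ be the set of the four dyadic grandchildren of $I$. If $l\ge0$ and $0\le m\le3$, then $W^I_{4l+m}=W^I_mW^J_l$ on each $J\in\gc(I)$, and $W^I_m$ takes a constant value $W^I_m(J)$ there. Hence $\widehat f(I,4l+m)=\frac14\sum_JW^I_m(J)\widehat f(J,l)$. The $4\times4$ matrix $\big(\frac12W^I_m(J)\big)$ is orthogonal, so
\begin{equation}\label{parseval}
\sum_{m=0}^3|\widehat f(I,4l+m)|^2=\frac14\sum_{J\in\gc(I)}|\widehat f(J,l)|^2 .
\end{equation}

\subsection{The quartile operator}
We identify the quartile $I\times|I|^{-1}[4l,4l+4)$ with the pair $s=(I,l)$, write $I_s=I$, and let $\Qt$ be the set of all quartiles. In these coordinates the quartile operator of a collection $\S\subset\Qt$ is
\begin{equation}\label{V}
\V_\S(f_1,f_2)=\sum_{s\in\S}v_s,\qquad v_{(I,l)}=\widehat{f_1}(I,4l)\,\widehat{f_2}(I,4l+1)\,W^I_{4l+2}.
\end{equation}
Given a third function $f_3$, we set
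\[
a_i(s)=|\widehat{f_i}(I,4l+i-1)|,\qquad s=(I,l),\quad i=1,2,3,
\]
so that $|\int v_sf_3|=|I_s|a_1(s)a_2(s)a_3(s)$. Throughout the paper
\begin{equation}\label{line}
1<p_1,p_2<2,\qquad\frac1{p_1}+\frac1{p_2}=\frac32,\quad\text{that is,}\quad\frac1{p_1'}+\frac1{p_2'}=\frac12 .
\end{equation}
All constants implied by $\lesssim$ are absolute.

\subsection{A summary of earlier work}
Thiele \cite{Th} introduced $\V_\Qt$ as a Walsh model of the bilinear Hilbert transform and proved its $L^p$ bounds for target exponents above $\frac23$, the range of the Lacey--Thiele theorem \cite{LT1,LT2}. Bilyk and Grafakos \cite{BG} reached the exponent $\frac23$ with a logarithmic loss. Demeter and Di Plinio \cite{DD} removed the loss for the quartile operator, and theirs is the theorem reproved here. For the bilinear Hilbert transform, the loss was reduced by Di Plinio and Thiele \cite{DPT}, and recently removed by Di Plinio \cite{DP} and by Hu \cite{Hu}.

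The proofs in \cite{DD,DP,Hu} share one scheme. A size lemma sorts the tiles into forests, each tree is estimated separately, and a forest estimate accommodates the input $f_1\notin L^2$. In \cite{DD} this last step combines phase space projections with the multi-frequency Calder\'on--Zygmund decomposition of \cite{NOT,OT}. All three proofs also invoke the known bounds above the exponent $\frac23$. The proof below uses none of these results.

Our method comes from a different source. Muscalu, Tao and Thiele \cite{MTT} proved a nonlinear Plancherel inequality by iterating a \emph{swapping inequality}, which compares the two ways of cutting a rectangle into tiles; see also Kova\v c \cite{K2}. In \cite[Section 3]{MTT}, convexity yields a gain involving the two largest coefficients, and this gain absorbs nonlinear errors. We use a gain of the same kind to pay for the terms of a trilinear form. Telescoping Bellman functions were applied to other dyadic multilinear forms by Kova\v c \cite{K1} and, as we understand it, in the recent $L^3$ estimate for the dyadic triangular Hilbert form \cite{OAI}. The exceptional set is that of \cite{DD}. Inequalities of Hausdorff--Young type on stopping intervals already underlie the multi-frequency decomposition; see \cite{DL,OT}. What we add is the truncated function \eqref{B}, which treats the three inputs together and replaces the tree analysis.

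\section{Main results}

\begin{theorem}\label{main}
Assume \eqref{line}. Let $f_1\in L^{p_1}(\R)$ and $|f_2|\le\one_{F_2}$, where $|F_2|<\infty$. For every $\S\subset\Qt$, the series \eqref{V} converges unconditionally in measure, and
\begin{equation}\label{weak}
\lambda\,\big|\{|\V_\S(f_1,f_2)|>\lambda\}\big|^{\frac32}\lesssim(p_1'+p_2')\,\|f_1\|_{p_1}|F_2|^{\frac1{p_2}},\qquad\lambda>0 .
\end{equation}
\end{theorem}

For $\S=\Qt$ this is \cite[Theorem 2]{DD}; we discuss the constant below. We deduce it from an $L^2$ estimate off a small set, which is proved in Section \ref{secproof}.

\begin{proposition}\label{prop}
Let $f_1,f_2,F_2$ be as in Theorem \ref{main}, and let $t>0$. There is a set $E$ with $|E|\le2t$, depending only on $p_1,f_1,F_2,t$, such that for all $f_3\in L^2(\R)$
\begin{equation}\label{form}
\sum_{s:\,I_s\not\subset E}|I_s|a_1(s)a_2(s)a_3(s)\lesssim\frac{p_1'+p_2'}t\,\|f_1\|_{p_1}|F_2|^{\frac1{p_2}}\|f_3\|_2 .
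\end{equation}
\end{proposition}

\begin{proof}[Proof that Proposition \ref{prop} implies Theorem \ref{main}]
Let $A$ be the right side of \eqref{weak}; we may assume $A>0$. The terms $v_s$ with $I_s\subset E$ vanish off $E$. By \eqref{form} and duality, every finite sum $\sum\pm v_s$ of the other terms has $L^2$ norm $\lesssim A/t$.

These other terms therefore form an unconditionally convergent series in $L^2$. If not, there would be $\eps>0$ and, for every $M$, $M$ disjoint finite blocks whose sums have norm at least $\eps$; a suitable choice of signs would give a sum of norm at least $\eps\sqrt M$. Since $|E|\le2t$ and $t$ is arbitrary, \eqref{V} converges unconditionally in measure. Chebyshev's inequality now gives
\[
\big|\{|\V_\S(f_1,f_2)|>\lambda\}\big|\lesssim t+\frac{A^2}{\lambda^2t^2},
\]
and we take $t=(A/\lambda)^{2/3}$.
\end{proof}

In \cite{DD}, the estimate \eqref{weak} is stated with $p_1'$ in place of $p_1'+p_2'$. The two are comparable as long as $p_1$ stays away from $2$; for instance $p_1'+p_2'\le2p_1'$ when $p_1\le\frac43$. So Theorem \ref{main} gives the stated bound for every exponent pair, with the stated growth as $p_1\to1$. The only further assertion in \cite{DD} is that the constant stays bounded as $p_1\to2$, and this is false.

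\begin{theorem}\label{counter}
Let $D$ be a sufficiently large integer and $N=2\cdot4^D$. There are a function $f_1$ with $|f_1|=\one_{[0,1)}$ and a set $F_2$ with $|F_2|=2^{-N}$ such that
\begin{equation}\label{lower}
\big|\big\{|\V_\Qt(f_1,\one_{F_2})|>\tfrac D{10}|F_2|\big\}\big|\ge\tfrac12 .
\end{equation}
Consequently, as $p_1\to2$, any constant that can replace $p_1'+p_2'$ in \eqref{weak} for $\S=\Qt$ is $\gtrsim\log p_2'$.
\end{theorem}

The proof is in Section \ref{seccounter} and plays no part in that of Theorem \ref{main}.

\begin{remark}
The discrepancy comes from \cite[Section 5.4]{DD}, where $\sum_{0\le j\le n}2^{\alpha j}$ is bounded by a constant times $2^{\alpha n}$. That constant is of order $1/\alpha$, and $\alpha=2/p_2'$. Restoring it gives $p_1'p_2'=2(p_1'+p_2')$, as in \eqref{weak}.
\end{remark}

\begin{remark}
Di Plinio \cite[Lemma 2.3 and Remark 2.5]{DP} observed that Theorem \ref{main}, used at two exponent pairs, implies by a short interpolation the unrestricted bound $\V_\Qt:L^{p_1}\times L^{p_2}\to L^{2/3,\infty}$ conjectured in \cite{DD}. That deduction is not affected by the change of constant.
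\end{remark}

\section{A swapping inequality in the Walsh phase plane}

Fix locally integrable functions $f_1,f_2,f_3$ and a triple $\theta=(\theta_1,\theta_2,\theta_3)$ of positive numbers. With $u_+=\max\{u,0\}$, define
\begin{equation}\label{B}
T(I,n)=\sum_{i=1}^3\frac{|\widehat{f_i}(I,n)|^2}{\theta_i^2},\qquad B(I)=|I|\sum_{n\ge0}\big(T(I,n)-3\big)_+ .
\end{equation}
Walsh coefficients tend to zero as $n\to\infty$, so $B(I)$ is finite. Call a quartile $s$ \emph{$\theta$-active} if
\[
2<\max_{1\le i\le3}\frac{a_i(s)}{\theta_i}\le4 .
\]

\begin{lemma}\label{swap}
For every dyadic interval $I$,
\[
\sum_{\substack{s\ \theta\text{-active}\\ I_s=I}}|I|\,a_1(s)a_2(s)a_3(s)\le11\,\theta_1\theta_2\theta_3\Big(\sum_{J\in\gc(I)}B(J)-B(I)\Big).
\]
\end{lemma}

\begin{proof}
Fix $s=(I,l)$, and write $t_m=T(I,4l+m)$ for $0\le m\le3$ and $b_i=a_i(s)/\theta_i$. Then $t_{i-1}\ge b_i^2$. By \eqref{parseval}, the mean of $T(J,l)$ over $J\in\gc(I)$ is $\sum_mt_m$. Since $u\mapsto(u-3)_+$ is convex,
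\[
\frac14\sum_{J\in\gc(I)}\big(T(J,l)-3\big)_+-\sum_m(t_m-3)_+\ \ge\ \Big(\sum_mt_m-3\Big)_+-\sum_m(t_m-3)_+=:\Delta .
\]
If all $t_m<3$, then clearly $\Delta\ge0$. If $t_{m_0}\ge3$ for some $m_0$, then
\[
\Delta=\sum_{m\ne m_0}\min\{t_m,3\}\ge0 .
\]
Suppose that $s$ is active, and label $\{i,j,k\}=\{1,2,3\}$ so that $b_i$ is the largest. We may take $m_0=i-1$, because $b_i>2$. As $b_1,b_2,b_3\le4$,
\[
\Delta\ge\min\{b_j^2,3\}+\min\{b_k^2,3\}\ge\tfrac3{16}(b_j^2+b_k^2)\ge\tfrac38b_jb_k\ge\tfrac1{11}b_1b_2b_3 .
\]
Multiply by $|I|=4|J|$ and sum over all $l\ge0$.
\end{proof}

\begin{lemma}\label{tele}
Let $\S$ be a finite nonempty set of quartiles whose lengths $|I_s|$ differ by powers of $4$. There is a family $\J$ of pairwise disjoint dyadic intervals, each a grandchild of an interval containing some $I_s$, $s\in\S$, such that for all $\theta$
\[
\sum_{\substack{s\in\S\\ s\ \theta\text{-active}}}|I_s|a_1(s)a_2(s)a_3(s)\le11\,\theta_1\theta_2\theta_3\,(N_1+N_2+N_3),
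\]
where
\[
N_i=\sum_{J\in\J}|J|\sum_{n\ge0}\Big(\frac{|\widehat{f_i}(J,n)|^2}{\theta_i^2}-1\Big)_+ .
\]
\end{lemma}

\begin{proof}
Let $L=\max_{s\in\S}|I_s|$. Let $\G$ be the finite family of dyadic intervals which have length in $\{L,L/4,L/16,\dots\}$ and contain some $I_s$, $s\in\S$. Let $\J$ consist of the grandchildren of members of $\G$ that are not themselves in $\G$. These are pairwise disjoint: if $J\subsetneq J'$ were both in $\J$, then $J'$ would contain the grandparent of $J$, hence some $I_s$, and would belong to $\G$.

Sum Lemma \ref{swap} over $I\in\G$. The term $B(J)$ of a grandchild $J\in\G$ cancels against $-B(J)$, and $B\ge0$, so
\[
\sum_{I\in\G}\Big(\sum_{J\in\gc(I)}B(J)-B(I)\Big)\le\sum_{J\in\J}B(J)\le N_1+N_2+N_3 .
\]
The last step uses $(u_1+u_2+u_3-3)_+\le\sum_i(u_i-1)_+$.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{secproof}

\subsection{Reductions and the exceptional set}
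We may assume that $f_1,f_3$ are nonzero and $|F_2|>0$. By homogeneity, we normalize $\|f_1\|_{p_1}^{p_1}=\|f_3\|_2^2=t$. Put $\delta=|F_2|/t$. The right side of \eqref{form} then equals $(p_1'+p_2')\,t\,\delta^{1/p_2}$.

Let $E$ be the union of the dyadic intervals $I$ for which $\langle|f_1|^{p_1}\rangle_I>1$ or $\langle\one_{F_2}\rangle_I>\delta$. The weak type $(1,1)$ inequality for the dyadic maximal function gives $|E|\le2t$.

The terms in \eqref{form} are nonnegative, and we can treat even and odd values of $\log_2|I_s|$ separately. So it suffices to bound the sum over a set $\S$ as in Lemma \ref{tele}, with $I_s\not\subset E$ for all $s\in\S$. Let $\J$ be the family given by that lemma. The grandparent of each $J\in\J$ is not contained in $E$, whence
\begin{equation}\label{stop}
\langle|f_1|^{p_1}\rangle_J\le4,\qquad\langle|f_2|\rangle_J\le4\delta,\qquad J\in\J .
\end{equation}

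\subsection{The thresholds}
For $k\in\Z$ define $\theta(k)$ by
\[
\theta_1(k)=4\cdot4^{-k/p_1'},\qquad\theta_2(k)=4\min\{\delta,2^{-k}\delta^{1/2}\},\qquad\theta_3(k)=2^{-k}.
\]
Every $s\in\S$ with $a_3(s)\neq0$ is $\theta(k)$-active for some $k$. Indeed, let $\mu_k=\max_ia_i(s)/\theta_i(k)$. Since $a_2(s)\le\delta$, we have $\mu_k\le1$ for all sufficiently negative $k$. Also $\mu_k\to\infty$ as $k\to\infty$, and $\mu_{k+1}\le2\mu_k$ because $p_1'>2$. The least $k$ with $\mu_k>2$ has the required property.

\subsection{The boundary terms}
We claim that, for $\theta=\theta(k)$,
\begin{equation}\label{Ni}
N_i\le4^kt,\qquad i=1,2,3 .
\end{equation}
Note that $(u^2-1)_+\le u^q$ for $u\ge0$ and $q\ge2$. Taking $q=p_1'$, and using \eqref{HY}, \eqref{stop} and the disjointness of $\J$, we get
\[
N_1\le\theta_1^{-q}\sum_{J\in\J}|J|\,\langle|f_1|^{p_1}\rangle_J^{q/p_1}\le\theta_1^{-q}\,4^q\sum_{J\in\J}\int_J|f_1|^{p_1}\le4^kt .
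\]
Taking $q=2$ gives $N_i\le\theta_i^{-2}\|f_i\|_2^2$ for $i=2,3$. This proves \eqref{Ni} for $i=3$. It also proves it for $i=2$ when $\theta_2=4\cdot2^{-k}\delta^{1/2}$, since $\|f_2\|_2^2\le\delta t$. In the remaining case $\theta_2=4\delta$, we have $|\widehat{f_2}(J,n)|\le\theta_2$ by \eqref{stop}, and $N_2=0$.

\subsection{Summation}
By Lemma \ref{tele}, \eqref{Ni} and \eqref{line},
\begin{align*}
\sum_{s\in\S}|I_s|a_1(s)a_2(s)a_3(s)&\lesssim t\sum_{k\in\Z}4^k\theta_1(k)\theta_2(k)\theta_3(k)\\
&=16\,t\,\delta^{1/p_2}\sum_{k\in\Z}\min\big\{(4^k\delta)^{1/p_2'},(4^k\delta)^{-1/p_1'}\big\}\\
&\lesssim(p_1'+p_2')\,t\,\delta^{1/p_2}.
\end{align*}
In the last step we summed one geometric series over $4^k\delta\le1$ and another over $4^k\delta>1$. This proves Proposition \ref{prop}, and with it Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{counter}}\label{seccounter}

As in Kolmogorov's divergent Fourier series, we average many terms of weak $L^1$ type with aligned signs, and gain a logarithm.

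\subsection{The functions}
Let $K=4^D$, so that $N=2K$. On $[0,1)$ define
\[
R_{k,m}=\prod_{j=k+1}^m(1+r_j),\qquad f_1=\prod_{j=1}^N\frac{1+\i r_j}{\sqrt2},\qquad g=\frac1K\sum_{k=1}^KR_{k,N},
\]
with $R_{k,k}=1$, and extend these functions by zero. The function $g$ has integral $1$, satisfies $0\le g\le2^N$, and is constant on dyadic intervals of length $2^{-N}$. Choose $F_2\subset\{g>0\}$ so that it occupies the fraction $2^{-N}g$ of each such interval. Then $|F_2|=2^{-N}$. Let $U_m$ be the part of $\V_\Qt(f_1,2^N\one_{F_2})$ with $|I_s|=2^{-m}$.

\subsection{Large and small scales}
For $m<0$, the coefficients of $2^N\one_{F_2}$ at scale $2^{-m}$ have modulus at most $2^m$. Bessel's inequality gives $\|U_m\|_2\le2^m$, so $\|\sum_{m<0}U_m\|_2\le1$. For $m\ge N-1$, the function $U_m$ is supported in the set $\{x\in[0,1):r_{K+1}=\dots=r_{N-1}=1\}$, which has measure $2^{1-K}$.

\subsection{The main scales}
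Let $0\le m\le N-2$, and let $I\subset[0,1)$ be dyadic of length $2^{-m}$. The coefficient $\widehat{f_1}(I,4l)$ vanishes unless $4l<2^{N-m}$. For such $l$, the function $W^I_{4l+1}$ equals, on $I$, the product of $r_{m+1}$ and some of $r_{m+3},\dots,r_N$. We may therefore replace $2^N\one_{F_2}$ by $g$. Expanding the products shows that $\widehat{R_{k,N}}(I,4l+1)$ is the value of $R_{k,m}$ on $I$ if $k\le m$, and is zero if $k>m$. In particular it does not depend on $l$.

Next, on $I$ we have $W^I_{4l+2}=r_{m+2}W^I_{4l}$, and $\sum_l\widehat{f_1}(I,4l)W^I_{4l}$ is the part of the expansion of $f_1$ that involves neither $r_{m+1}$ nor $r_{m+2}$. Hence on $[0,1)$
\[
U_m=\frac{c_m\,r_{m+2}\,f_1}{(1+\i r_{m+1})(1+\i r_{m+2})},\qquad c_m=\frac1K\sum_{1\le k\le\min\{m,K\}}R_{k,m}\ge0 .
\]
It follows that
\[
-\operatorname{Im}\frac{U_m}{f_1}=c_m\frac{1+r_{m+1}r_{m+2}}4\ge c_m\frac{(1+r_{m+1})(1+r_{m+2})}8=\frac1{8K}\sum_{1\le k\le\min\{m,K\}}R_{k,m+2}.
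\]
All terms on the right are nonnegative. Summing in $m$ and keeping only those with $d:=m+2-k\le D$, we obtain
\[
\Big|\sum_{m=0}^{N-2}U_m\Big|\ge\frac18\sum_{d=2}^DZ_d,\qquad Z_d=\frac1K\sum_{k=1}^KR_{k,k+d}.
\]
On $[0,1)$, each $R_{k,k+d}$ has mean $1$ and variance at most $2^d$, and it is independent of $R_{k',k'+d}$ when $|k-k'|\ge d$. Thus
\[
\|Z_d-1\|_{L^2(0,1)}^2\le\frac{2d\,2^d}K\le2D\,2^{-D},\qquad\Big\|\sum_{d=2}^D(Z_d-1)\Big\|_{L^2(0,1)}\lesssim1 .
\]
Combine this with the bounds for the other scales. By Chebyshev's inequality, there is an absolute constant $C$ such that $2^N|\V_\Qt(f_1,\one_{F_2})|\ge\frac D8-C$ on at least half of $[0,1)$. For large $D$ this is \eqref{lower}.

Finally, given $p_1$ close to $2$, take the largest $D$ with $2\cdot4^D\le p_2'$. Then $D\gtrsim\log p_2'$, while $\|f_1\|_{p_1}|F_2|^{1/p_2}=2^{N/p_2'}|F_2|\le2|F_2|$. The last assertion of the theorem follows from \eqref{lower}.\qed

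\section{Concluding remarks}

Theorem \ref{counter} also shows that $\V_\Qt$ is not of restricted weak type at the corner $L^2\times L^1\to L^{2/3,\infty}$. The corresponding question for Fourier multipliers is raised in \cite[Remark 2.4]{DP}, and our example does not address it. As $p_1\to2$, the best constant in \eqref{weak} lies between constant multiples of $\log p_2'$ and $p_2'$. We do not know its true order.

The telescoping in Lemma \ref{tele} depends on the exact identity \eqref{parseval}, since any fixed multiplicative loss would compound over the scales. For this reason the argument does not carry over directly to the Fourier setting of \cite{DP,Hu}.

\begin{thebibliography}{99}

\bibitem{BG} D.~Bilyk and L.~Grafakos, \emph{Distributional estimates for the bilinear Hilbert transform}, J. Geom. Anal. \textbf{16} (2006), 563--584.

\bibitem{DD} C.~Demeter and F.~Di Plinio, \emph{Endpoint bounds for the quartile operator}, J. Fourier Anal. Appl. \textbf{19} (2013), 836--856. References are to arXiv:1206.3798.

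\bibitem{DP} F.~Di Plinio, \emph{The critical line for modulation invariant bilinear multipliers}, arXiv:2611.02768 (2026).

\bibitem{DPT} F.~Di Plinio and C.~Thiele, \emph{Endpoint bounds for the bilinear Hilbert transform}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3931--3972.

\bibitem{DL} Y.~Do and M.~Lacey, \emph{On the convergence of lacunary Walsh--Fourier series}, Bull. Lond. Math. Soc. \textbf{44} (2012), 241--254.

\bibitem{Hu} B.~Hu, \emph{Weak $L^{2/3}$ bounds for the bilinear Hilbert transform}, arXiv:2611.13598 (2026).

\bibitem{K1} V.~Kova\v c, \emph{Bellman function technique for multilinear estimates and an application to generalized paraproducts}, Indiana Univ. Math. J. \textbf{60} (2011), 813--846.

\bibitem{K2} V.~Kova\v c, \emph{Uniform constants in Hausdorff--Young inequalities for the Cantor group model of the scattering transform}, Proc. Amer. Math. Soc. \textbf{140} (2012), 915--926.

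\bibitem{LT1} M.~Lacey and C.~Thiele, \emph{$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$}, Ann. of Math. \textbf{146} (1997), 693--724.

\bibitem{LT2} M.~Lacey and C.~Thiele, \emph{On Calder\'on's conjecture}, Ann. of Math. \textbf{149} (1999), 475--496.

\bibitem{MTT} C.~Muscalu, T.~Tao and C.~Thiele, \emph{A Carleson type theorem for a Cantor group model of the scattering transform}, Nonlinearity \textbf{16} (2003), 219--246.

\bibitem{NOT} F.~Nazarov, R.~Oberlin and C.~Thiele, \emph{A Calder\'on--Zygmund decomposition for multiple frequencies and an application to an extension of a lemma of Bourgain}, Math. Res. Lett. \textbf{17} (2010), 529--545.

\bibitem{OT} R.~Oberlin and C.~Thiele, \emph{New uniform bounds for a Walsh model of the bilinear Hilbert transform}, Indiana Univ. Math. J. \textbf{60} (2011), 1693--1712.

\bibitem{OAI} OpenAI, \emph{An $L^3$ bound for the dyadic triangular Hilbert form}, preprint (2026), github.com/openai/math.

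\bibitem{Th} C.~Thiele, \emph{The quartile operator and pointwise convergence of Walsh series}, Trans. Amer. Math. Soc. \textbf{352} (2000), 5745--5766.

\end{thebibliography}
\end{document}
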